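\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\ga}{\gamma}

\begin{document}

\title[Two closed Reeb orbits without index recurrence]{Two closed Reeb orbits without the index recurrence theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53D40, 37J46, 53D25}
\keywords{Closed orbits, Conley-Zehnder index, Reeb flows, equivariant symplectic homology}

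\begin{abstract}
We give a short proof of a theorem of Abreu, Gutt, Kang and Macarini, which produces two closed orbits for a non-degenerate Reeb flow from a rank condition on the positive equivariant symplectic homology of a filling. The index recurrence theorem and the estimates accompanying it are replaced by one elementary lemma, proved by approximating the mean index from one side. We also clarify how orbits must be counted when their free homotopy classes are prescribed.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M^{2n+1},\xi)$, $n\geq 1$, be a closed co-oriented contact manifold. Each contact form $\alpha$ with kernel $\xi$ determines a Reeb flow, generated by the vector field $R$ with $\iota_Rd\alpha=0$ and $\alpha(R)=1$. This flow is non-degenerate if no closed orbit, simple or iterated, has $1$ as an eigenvalue of its linearized return map. Two closed orbits are geometrically distinct if their images differ.

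The Weinstein conjecture predicts that a closed orbit always exists. In dimension three there is one by Taubes \cite{Tau} and a second one by Cristofaro-Gardiner and Hutchings \cite{CGH}. In higher dimensions, a basic tool is the positive $S^1$-equivariant symplectic homology $\HC_*(W)$ of a filling $W$ of $M$; see \cite{Vit,BO,MR}. It counts closed orbits together with their iterates, so one has to decide whether the iterates of a single orbit could account for all of it. For non-degenerate flows this was ruled out on the standard sphere by G\"urel \cite{Gur} and Kang \cite{Ka}, the latter treating several other families as well. Larger lower bounds are known under assumptions on the indices of the orbits; see \cite{LZ,GK,GG,GGM} and the recent work \cite{AM}.

Abreu, Gutt, Kang and Macarini \cite[Theorem 1.1]{AGKM} found a general criterion for a second orbit which needs no index assumption. They applied it to displaceable hypersurfaces, cosphere bundles, toric contact manifolds, prequantization bundles and Brieskorn spheres. The purpose of this note is to give a simpler proof of their criterion.

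We write $\N=\{1,2,\dots\}$ and denote the Conley-Zehnder index by $\mu$. Given a set $\Gamma$ of free homotopy classes of loops in $W$, a \emph{$\Gamma$-orbit} is a closed Reeb orbit whose class lies in $\Gamma$, and $\HC^\Gamma_*(W)$ is the corresponding summand of $\HC_*(W)$. A $\Gamma$-orbit is \emph{$\Gamma$-simple} if it is not a proper iterate of a $\Gamma$-orbit. This is the notion of simple orbit used in \cite[Section 3]{AGKM}.

\begin{theorem}\label{thm:main}
Let $W$ be a strong symplectic filling of $(M^{2n+1},\xi)$ with $c_1(TW)=0$, and grade $\HC_*(W)$ by a non-vanishing section $\sigma$ of $\Lambda^{n+1}_\C TW$. Let $\Gamma$ be a set of free homotopy classes in $W$ that is closed under iterations. Suppose that, for some $K\in\N$, either
\begin{equation}\label{eq:hyp+}
\dim \HC^\Gamma_{n}(W)<\dim \HC^\Gamma_{n+jK}(W)\quad\text{for all } j\in\N
\end{equation}
or
\begin{equation}\label{eq:hyp-}
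\dim \HC^\Gamma_{-n}(W)<\dim \HC^\Gamma_{-n-jK}(W)\quad\text{for all } j\in\N.
\end{equation}
Then every non-degenerate Reeb flow on $M$ has either infinitely many $\Gamma$-simple orbits or two with different sequences of indices. More precisely, one of the following holds:
\begin{itemize}
\item[(a)] there are infinitely many geometrically distinct $\Gamma$-simple orbits;
\item[(b)] there are two geometrically distinct $\Gamma$-simple orbits $\ga_1$ and $\ga_2$ such that $\mu(\ga_1^k)\neq\mu(\ga_2^k)$ for some $k\in\N$;
\item[(c)] there are infinitely many $\Gamma$-simple orbits, all with the same image.
\end{itemize}
\end{theorem}

\begin{remark}
The filling need not be exact. When $\Gamma=\{0\}$, the condition $c_1(TW)=0$ can be relaxed to $c_1(TW)|_{\pi_2(W)}=0$, as in \cite{AGKM}; see Remark \ref{rmk:contractible}.
\end{remark}

The statement in \cite{AGKM} lists only (a) and (b). Its proof starts by assuming that there are finitely many $\Gamma$-simple orbits, so case (c) is counted there as a case of infinitely many orbits. The distinction disappears when $\Gamma$ is the set of classes in a normal subgroup of $\pi_1(W)$, for then a simple orbit has at most one $\Gamma$-simple iterate and (c) is impossible. This includes $\Gamma=\{0\}$ and the set of all classes, which are the sets to which the theorem is applied in \cite{AGKM}. For arbitrary $\Gamma$, case (c) cannot be omitted.

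\begin{proposition}\label{prop:example}
There exist $M^5$, $W$, $\sigma$ and $\Gamma$ satisfying the hypotheses of Theorem \ref{thm:main}, and a non-degenerate Reeb flow on $M$, such that all $\Gamma$-orbits have the same image.
\end{proposition}

To our knowledge, the only previous proof in this generality is the original one. It rests on the index recurrence theorem of Ginzburg, G\"urel and Macarini \cite[Theorem 4.1]{GGM}, which is closely related to the common index jump theorem of Long and Zhu \cite{LZ} and its enhancement by Duan, Long and Wang \cite{DLW}; see also \cite{GG,GK}. That theorem provides two recurrence times, formulas for the indices just before and just after each of them, and a symmetry between the indices at the two times. The symmetry is used to select a recurrence time $s$, and two further lemmas show that only iterates shortly after $s$ can have the relevant index.

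We keep the outline of \cite{AGKM}: if the conclusion fails, then the homology counts good orbits, and a shift of the iteration number embeds the orbits of index $n+d$ into those of index $n$. The use of recurrence on a torus is not new either, as it underlies all the index theorems just mentioned, including their choice between two sides of approximation. The simplification comes from imposing the side on the \emph{mean index} $\Delta$: we ask that $s\Delta\leq d$. Since the $k$-th iterate has index less than $k\Delta+n$, this disposes of all $k\leq s$ at once. No formula for the index at or before the recurrence time is needed, nor a second recurrence time, nor a separate lemma on index growth. What remains is Lemma \ref{lemma:shift}, which follows in a few lines from the standard iteration formula and the Bolzano-Weierstrass theorem.

\vskip .2cm
\noindent{\bf Organization of the paper.} Section \ref{sec:background} states the two standard results that we quote. Theorem \ref{thm:main} is proved in Section \ref{sec:main}. Section \ref{sec:example}, which is not needed for that proof, contains the example of Proposition \ref{prop:example}.

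\section{Equivariant symplectic homology and index iteration}
\label{sec:background}

Fix a non-degenerate contact form on $M$. The section $\sigma$ determines, up to homotopy, a trivialization of $\xi$ along each closed orbit. These trivializations are compatible with iteration, and we use them to compute indices. A closed orbit is \emph{good} if its index and that of its underlying simple orbit have the same parity, and \emph{bad} otherwise.

\subsection{Equivariant symplectic homology}

The coefficient field is $\Q$ for a Liouville domain and the universal Novikov field in characteristic zero for a general filling. We need only the following basic property.

\begin{theorem}\label{thm:ss}
There is a spectral sequence converging to $\HC_*^\Gamma(W)$ whose first page has one generator, of total degree $\mu(\ga)$, for each good $\Gamma$-orbit $\ga$, and no other generators.
\end{theorem}

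For Liouville domains see \cite[Section 2.2]{Ka}, \cite{Gut} and \cite[Proposition 3.3]{GG}. For general fillings the spectral sequence is due to McLean and Ritter \cite[Corollary 7.2]{MR}; its translation to homological conventions is explained in \cite[Section 2]{AGKM}. Since all differentials lower the total degree by one, we obtain
\begin{equation}\label{eq:count}
\dim\HC^\Gamma_m(W)\leq\#\{\text{good $\Gamma$-orbits of index } m\},
\end{equation}
\emph{with equality for every $m$ if the indices of all good $\Gamma$-orbits have the same parity.}

\subsection{The iteration formula}

The next result is Long's iteration formula for non-degenerate symplectic paths \cite[Section 8.3]{Lon}, in the form given in \cite[Theorem 2.1]{GK}.

\begin{theorem}\label{thm:long}
For each closed orbit $\ga$ there are integers $p$ and $q$, with $0\leq q\leq n$, and irrational numbers $\theta_1,\dots,\theta_q$ such that
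\[
\mu(\ga^k)=kp+2\sum_{i=1}^q\lfloor k\theta_i\rfloor+q\quad\text{for all }k\in\N.
\]
\end{theorem}

The mean index $\Delta(\ga)=\lim_{k\to\infty}\mu(\ga^k)/k$ is therefore $\Delta=p+2\sum_i\theta_i$. Let $\{t\}=t-\lfloor t\rfloor$ and regard $\theta=(\theta_1,\dots,\theta_q)$ as a point of $\T^q=\R^q/\Z^q$. The formula becomes
\begin{equation}\label{eq:iteration}
\mu(\ga^k)=k\Delta+e(k\theta),\qquad\text{where}\quad e(t)=\sum_{i=1}^q\big(1-2\{t_i\}\big).
\end{equation}
No coordinate of $k\theta$ is an integer, and $n\geq 1$. Hence, for every $k\in\N$,
\begin{equation}\label{eq:e}
|e(k\theta)|<n\quad\text{and}\quad e:\T^q\to\R\text{ is continuous at }k\theta.
\end{equation}

Applied to a simple orbit $x$, Theorem \ref{thm:long} also shows that $x^k$ is bad exactly when $k$ is even and $p$ is odd. It follows that, for any closed orbit $y$,
\begin{itemize}
\item[(P)] whether $y^k$ is good depends only on the parity of $k$, and if $y^k$ is good then so is $y$, whence $\mu(y^k)\equiv\mu(y)\pmod 2$.
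\end{itemize}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:main}

We may assume \eqref{eq:hyp+}. Indeed, $-\mu(\ga^k)$ is given by \eqref{eq:iteration} with $(-\Delta,-\theta)$ in place of $(\Delta,\theta)$, so under \eqref{eq:hyp-} the argument below applies once the signs of all indices and degrees are reversed.

\begin{lemma}\label{lemma:shift}
Let $\ga$ be a closed orbit with mean index $\Delta>0$ and let $N\in\N$. There are positive multiples $s$ and $d$ of $N$ such that, for all $k\in\N$,
\[
\mu(\ga^k)=n+d\quad\Longrightarrow\quad k>s\ \text{ and }\ \mu(\ga^{k-s})=n.
\]
\end{lemma}

\begin{proof}
The sequence $\{m\Delta\}$, $m\in\N$, either vanishes infinitely often or is dense in $(0,1)$, so it has a non-increasing subsequence $\{m_\nu\Delta\}$, with $m_1<m_2<\cdots$. Passing to a further subsequence, we may assume that $m_\nu\theta$ converges in $\T^q$. Put
\[
s_\nu=N(m_{\nu+1}-m_\nu),\qquad d_\nu=N\big(\lfloor m_{\nu+1}\Delta\rfloor-\lfloor m_\nu\Delta\rfloor\big).
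\]
Then $s_\nu\theta\to0$ in $\T^q$, and
\[
\delta_\nu:=d_\nu-s_\nu\Delta=N\big(\{m_\nu\Delta\}-\{m_{\nu+1}\Delta\}\big)
\]
lies in $[0,N)$ and tends to $0$. In particular $d_\nu\geq s_\nu\Delta>0$.

Suppose that $\mu(\ga^k)=n+d_\nu$ and let $\ell=k-s_\nu$. By \eqref{eq:iteration},
\[
\ell\Delta=n-e(k\theta)+\delta_\nu,
\]
which lies in $(0,2n+N)$ by \eqref{eq:e}. Thus $\ell$ belongs to a finite set $L\subset\N$ independent of $\nu$ and $k$. Using \eqref{eq:iteration} again,
\[
\mu(\ga^\ell)-n=\delta_\nu+e(\ell\theta)-e(\ell\theta+s_\nu\theta).
\]
By \eqref{eq:e}, we can fix $\nu$ so large that the right-hand side has absolute value less than $1$ for every $\ell\in L$. The left-hand side is an integer, so it vanishes. Take $s=s_\nu$ and $d=d_\nu$.
\end{proof}

Now suppose that (a), (b) and (c) all fail. The $\Gamma$-orbits are exactly the iterates of the $\Gamma$-simple orbits, and the latter cover finitely many simple orbits $x_1,\dots,x_r$. By \eqref{eq:hyp+} and \eqref{eq:count} some $\Gamma$-orbit has index $n+K$, and by \eqref{eq:iteration} and \eqref{eq:e} its mean index is positive. We choose an iterate $y_i$ of each $x_i$, and a number $P\in\N$, as follows.
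\begin{itemize}
\item If $r=1$, there are finitely many $\Gamma$-simple orbits $x_1^{j_1},\dots,x_1^{j_t}$, because (c) fails. Take $y_1=x_1$ and $P=j_1\cdots j_t$.
\item If $r\geq2$, all $\Gamma$-simple orbits have the same sequence of indices, because (b) fails (two with the same image can be compared with a third). So they have the same positive mean index, and hence each $x_i$ has exactly one $\Gamma$-simple iterate. Call it $y_i$ and take $P=1$.
\end{itemize}
In both cases $\Delta(y_1)>0$ and $\mu(y_i^k)=\mu(y_1^k)$ for all $i$ and $k$. Every $\Gamma$-orbit is uniquely of the form $y_i^k$. By (P), whether $y_i^k$ is a good $\Gamma$-orbit depends only on $i$ and on $k$ modulo $2P$, and all good $\Gamma$-orbits have index congruent to $\mu(y_1)$ modulo $2$. Thus equality holds in \eqref{eq:count}.

Apply Lemma \ref{lemma:shift} to $y_1$ with $N=2PK$. The map $y_i^k\mapsto y_i^{k-s}$ injects the good $\Gamma$-orbits of index $n+d$ into the good $\Gamma$-orbits of index $n$. Therefore
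\[
\dim\HC^\Gamma_{n+d}(W)\leq\dim\HC^\Gamma_n(W).
\]
Since $d$ is a positive multiple of $K$, this contradicts \eqref{eq:hyp+}. \qed

\begin{remark}\label{rmk:contractible}
If $\Gamma=\{0\}$, each $x_i$ has exactly one $\Gamma$-simple iterate, which we can take as $y_i$, with $P=1$, also when $r=1$. The proof then involves only the indices of contractible orbits and the parities of the other indices, which do not depend on trivializations. So it suffices that $c_1(TW)$ vanish on $\pi_2(W)$.
\end{remark}

\section{Proof of Proposition \ref{prop:example}}
\label{sec:example}

Let $Q$ be a closed oriented hyperbolic $3$-manifold with a fibration $f:Q\to S^1\subset\C$ whose fibers are connected; see \cite{Ot}. Choose $a\in\pi_1(Q)$ with $f_*a=1\in\Z$. Let $W=D^*Q$ and consider the geodesic flow on $M=S^*Q$, so that $n=2$.

This Reeb flow is non-degenerate and has exactly one closed orbit in each non-trivial free homotopy class of $W\simeq Q$. With respect to the section $\sigma_0$ of $\Lambda^3_\C TW$ given by the volume form of $Q$, the index of a closed orbit is the Morse index of the geodesic, which is zero; cf.\ \cite[Section 1]{AGKM}. Multiplying $\sigma_0$ by the pullback of $f$ or of $f^{-1}=\bar f$ changes the index of $\ga$ by $\pm2f_*[\ga]$. Hence there is a section $\sigma$ for which $\mu(\ga)=2f_*[\ga]$ for every closed orbit $\ga$.

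Let $x$ be the orbit in the class of $a$, and let $\Gamma$ consist of the classes of $a^k$ with $k\geq2$. This set is closed under iterations. The $\Gamma$-orbits are the $x^k$ with $k\geq2$, and they are good, of index $2k$. By the equality case of \eqref{eq:count},
\[
\dim\HC^\Gamma_2(W)=0\quad\text{and}\quad\dim\HC^\Gamma_{2+2j}(W)=1\quad\text{for all }j\in\N.
\]
So \eqref{eq:hyp+} holds with $K=2$, although all $\Gamma$-orbits have the same image. The $\Gamma$-simple orbits are the $x^k$ with $k$ prime, in accordance with case (c) of Theorem \ref{thm:main}. \qed

\begin{thebibliography}{AGKM}

\bibitem[AGKM]{AGKM} M. Abreu, J. Gutt, J. Kang, L. Macarini, \emph{Two closed orbits for non-degenerate Reeb flows}, Math. Proc. Cambridge Philos. Soc. {\bf 170} (2021), 625--660. Our references are to the version arXiv:1903.06523.

\bibitem[AM]{AM} M. Abreu, L. Macarini, \emph{Multiplicity of closed Reeb orbits on contact manifolds with periodic equivariant symplectic homology}, preprint (2026), arXiv:2607.01219.

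\bibitem[BO]{BO} F. Bourgeois, A. Oancea, \emph{$S^1$-equivariant symplectic homology and linearized contact homology}, Int. Math. Res. Not. IMRN (2017), 3849--3937.

\bibitem[CGH]{CGH} D. Cristofaro-Gardiner, M. Hutchings, \emph{From one Reeb orbit to two}, J. Differential Geom. {\bf 102} (2016), 25--36.

\bibitem[DLW]{DLW} H. Duan, Y. Long, W. Wang, \emph{The enhanced common index jump theorem for symplectic paths and non-hyperbolic closed geodesics on Finsler manifolds}, Calc. Var. Partial Differential Equations {\bf 55} (2016), Art. 145.

\bibitem[GG]{GG} V. L. Ginzburg, B. Z. G\"urel, \emph{Lusternik-Schnirelmann theory and closed Reeb orbits}, Math. Z. {\bf 295} (2020), 515--582.

\bibitem[GGM]{GGM} V. L. Ginzburg, B. Z. G\"urel, L. Macarini, \emph{Multiplicity of closed Reeb orbits on prequantization bundles}, Israel J. Math. {\bf 228} (2018), 407--453.

\bibitem[G\"ur]{Gur} B. Z. G\"urel, \emph{Perfect Reeb flows and action-index relations}, Geom. Dedicata {\bf 174} (2015), 105--120.

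\bibitem[Gut]{Gut} J. Gutt, \emph{The positive equivariant symplectic homology as an invariant for some contact manifolds}, J. Symplectic Geom. {\bf 15} (2017), 1019--1069.

\bibitem[GK]{GK} J. Gutt, J. Kang, \emph{On the minimal number of periodic orbits on some hypersurfaces in $\R^{2n}$}, Ann. Inst. Fourier {\bf 66} (2016), 2485--2505.

\bibitem[Ka]{Ka} J. Kang, \emph{Equivariant symplectic homology and multiple closed Reeb orbits}, Internat. J. Math. {\bf 24} (2013), 1350096.

\bibitem[Lon]{Lon} Y. Long, \emph{Index theory for symplectic paths with applications}, Progress in Mathematics {\bf 207}, Birkh\"auser, Basel, 2002.

\bibitem[LZ]{LZ} Y. Long, C. Zhu, \emph{Closed characteristics on compact convex hypersurfaces in $\R^{2n}$}, Ann. of Math. {\bf 155} (2002), 317--368.

\bibitem[MR]{MR} M. McLean, A. F. Ritter, \emph{The McKay correspondence for isolated singularities via Floer theory}, J. Differential Geom. {\bf 124} (2023), 113--168; arXiv:1802.01534.

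\bibitem[Ot]{Ot} J.-P. Otal, \emph{The hyperbolization theorem for fibered 3-manifolds}, SMF/AMS Texts and Monographs {\bf 7}, Amer. Math. Soc., 2001.

\bibitem[Tau]{Tau} C. H. Taubes, \emph{The Seiberg-Witten equations and the Weinstein conjecture}, Geom. Topol. {\bf 11} (2007), 2117--2202.

\bibitem[Vit]{Vit} C. Viterbo, \emph{Functors and computations in Floer homology with applications, I}, Geom. Funct. Anal. {\bf 9} (1999), 985--1033.

\end{thebibliography}

\end{document}
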